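\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\usepackage[margin=1in]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{A short proof of the Carri\'on--Dadarlat theorem\\
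  on almost flat K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  For a group $\Gamma$ with finite classifying space, Carri\'on and
  Dadarlat related the almost flat K-theory classes of $B\Gamma$ to
  the maps on $K_*(C^*(\Gamma))$ induced by discrete asymptotic
  homomorphisms. We give a short proof of their theorem, including
  the version with coefficients. The main observation is that the
  interpolation formula of Phillips and Stone, evaluated on cutoff
  functions, gives an exact cocycle on an open cover. The required
  index formula then follows from the naturality of the Kasparov
  product.
\end{abstract}

\section{Introduction}

Almost flat bundles and quasi-representations entered the study of the
Novikov conjecture through the work of Connes, Gromov and Moscovici
\cite{CGM}. Dadarlat \cite{D14} later used quasidiagonality to produce
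almost flat classes on classifying spaces. Carri\'on and Dadarlat
\cite{CD} then identified, for groups with bijective assembly map, the
approximation property of $C^*(\Gamma)$ that is equivalent to the
almost flatness of $K^0(B\Gamma)$ modulo torsion.

Their proof has three substantial ingredients. The first is a pair of
approximately inverse maps between quasi-representations and cocycles
on the closed dual cells of a triangulation. The second is a theorem
that extends cocycles, with estimates, from closed covers to open ones.
The third is an index theorem of Dadarlat \cite{D12}, which rests on
Banach KK-theory. Other treatments have appeared since. Hunger
\cite{Hu1} constructs almost flat bundles by trivializing and extending
them over simplices with Lipschitz control. One can also perturb the
image of the Mishchenko projection to a true projection and then
correct its local frames; compare \cite{D14} and Kubota
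\cite[Lemma~4.4]{Ku1}. The index theorem has been recast in
quantitative K-theory \cite{Ku2} and generalized using D-theory
\cite{Hu2}. See Willett \cite{W} for a recent account of the K-theory
class attached to a quasi-representation.

In this paper we prove the theorem without any of the three
ingredients. The transition functions of the bundle attached to a
quasi-representation are given on an open cover by one polynomial
formula, and the cocycle identity is a factorization of that
polynomial. Nothing has to be patched across simplices, extended or
corrected afterwards. The only perturbation facts we use are the
Neumann series and the lifting of projections and unitaries from
$\prod A_n/\sum A_n$ to $\prod A_n$.

The polynomial is due to Phillips and Stone \cite{PS86,PS90}, and
appears in \cite[Definition~5.3]{CD}, where its variables are local
coordinates on each block of a dual cell. Our contribution is to
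substitute globally defined cutoff functions for these coordinates.
(For a related smearing of transition functions on a hypercubic
lattice, see \cite{GKSW}.) We combine this with an idea of Hanke and
Schick \cite{HS,Ha}: a sequence of increasingly flat bundles forms a
single bundle with coefficients in $\prod A_n$, which becomes flat
modulo $\sum A_n$. This idea supplies the index formula in both
directions. The concluding argument with the universal coefficient
theorem is that of \cite{CD}.

To state the theorem we recall a term from \cite{CD}. Put
$Q_{\mathbf k}=\prod_n M_{k(n)}(\C)/\sum_n M_{k(n)}(\C)$ and regard
$K_0(Q_{\mathbf k})$ as a subgroup of $\prod\Z/\sum\Z$. A separable
C*-algebra $D$ is \emph{K-theoretically MF} if, given a homomorphism
$h\colon K_0(D)\to\Z$, one can find $\mathbf k$ and $*$-homomorphisms
$\pi^\pm\colon D\to Q_{\mathbf k}$ such that $\pi^+_*(y)-\pi^-_*(y)$ is
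the class of the constant sequence $h(y)$ for every $y\in K_0(D)$.

\begin{theorem*}[Carri\'on--Dadarlat]
  Suppose that $\Gamma$ is a countable discrete group, that $B\Gamma$
  is a finite simplicial complex, and that the full assembly map
  $\mu\colon K_0(B\Gamma)\to K_0(C^*(\Gamma))$ is bijective. Then every
  class in $K^0(B\Gamma)$ is almost flat modulo torsion if and only if
  $C^*(\Gamma)$ is K-theoretically MF.
\end{theorem*}

The version with coefficients \cite[Theorem~8.6]{CD} is
Theorem~\ref{thm:coeff} below. The same formula also gives a short
proof of the quantitative correspondence
\cite[Theorems~3.1 and~3.3]{CD}, subject to a correction explained in
Remark~\ref{rem:correction}. That proof occupies
Section~\ref{sec:quant}, which is not needed for the main theorem.

\section{Definitions and notation}

Throughout, $X$ is a finite connected simplicial complex with vertices
$1,\dots,N$, barycentric coordinates $t_1,\dots,t_N$ and fundamental
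group $\Gamma$. It need not be aspherical. The C*-algebras $A$, $B$
and $D$ are unital, and $K^0(X;D)$ stands for $K_0(C(X)\otimes D)$.

\subsection*{Cocycles and almost flat classes}

A \emph{cocycle over $A$} on a cover $\cV=\{V_i\}$ of $X$ is a family
$v$ of continuous maps $v_{ij}\colon V_i\cap V_j\to\GL(A)$ with
$v_{ij}v_{jk}=v_{ik}$ on $V_i\cap V_j\cap V_k$. It is
\emph{$\ep$-flat} if
\[
  \dist(v_{ij}(x),\U(A))<\ep
  \quad\text{and}\quad
  \|v_{ij}(x)-v_{ij}(x')\|<\ep
  \qquad (x,x'\in V_i\cap V_j).
\]
When $\cV$ is open, $v$ defines a bundle with fiber $A$, whose class we
denote by $[v]\in K^0(X;A)$. For a unital $*$-homomorphism $\varphi$ we
have $\varphi_*[v]=[\varphi\circ v]$.

A finitely generated projective Hilbert $B$-module has the form $fB^k$
for a projection $f\in M_k(B)$. We call its endomorphism algebra
$A=fM_k(B)f$ a \emph{$B$-corner}; we allow $f=0$. Bundles with fiber
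$fB^k$ are thus given by cocycles over $A$. The inclusion
$A\subset M_k(B)$ induces maps $K^0(X;A)\to K^0(X;B)$ and
$K_*(A)\to K_*(B)$, which we omit from the notation.

\begin{definition}
  A class $\xi\in K^0(X;B)$ is \emph{almost flat} if $X$ has a finite
  open cover $\cV$ such that, for each $\ep>0$, one can write
  $\xi=[v^+]-[v^-]$ with $\ep$-flat cocycles $v^\pm$ on $\cV$ over
  $B$-corners. It is \emph{almost flat modulo torsion} if it differs
  from an almost flat class by a torsion element.
\end{definition}

\subsection*{The assembly map}

The universal cover $\widetilde X$ is trivial over each open star
$\{t_i>0\}$. Nonempty intersections of two stars are connected, so the
transition functions are constants $\gamma_{ij}\in\Gamma$, and
\begin{equation}\label{eq:gamma}
  \gamma_{ij}\gamma_{jk}=\gamma_{ik}
  \quad\text{whenever $i,j,k$ lie in a common simplex.}
\end{equation}
The class of this cocycle over $C^*(\Gamma)$ is the Mishchenko class
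$\ell\in K^0(X;C^*(\Gamma))$. If $\pi\colon C^*(\Gamma)\to D$ is a
unital $*$-homomorphism, then $\pi_*\ell$ is the class of the cocycle
$\{\pi(\gamma_{ij})\}$, that is, of the bundle
$\widetilde X\times_\pi D$.

The Kasparov product \cite[\S2]{Kas} gives a biadditive pairing
$K^0(X;D)\times K_*(X)\to K_*(D)$. It is natural with respect to
$*$-homomorphisms $\varphi\colon D\to D'$:
\begin{equation}\label{eq:natural}
  \varphi_*\pair{\xi,z}=\pair{\varphi_*\xi,z}.
\end{equation}
Define $\mu\colon K_*(X)\to K_*(C^*(\Gamma))$ by
$\mu(z)=\pair{\ell,z}$. For $X=B\Gamma$ this is the full assembly map.

\subsection*{Discrete asymptotic homomorphisms}

Given a sequence $(A_n)$ of $B$-corners, put
\[
  P=\prod_n A_n,\qquad Q=P\Big/\sum_n A_n,
\]
the bounded sequences and their quotient by the null sequences. Let
$q\colon P\to Q$ and $\ev_n\colon P\to A_n$ be the canonical maps.
Recall that projections and unitaries in $M_m(Q)$ lift to projections
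and unitaries in $M_m(P)$.

A \emph{discrete asymptotic homomorphism}
$\{\pi_n\colon C^*(\Gamma)\to A_n\}$ is a sequence of maps that is
pointwise asymptotically linear, multiplicative and $*$-preserving.
Equivalently, it is a set-theoretic lift of a $*$-homomorphism
$\pi\colon C^*(\Gamma)\to Q$. One pushes forward a projection or
unitary by applying $\pi_n$ and passing to a nearby projection or
unitary; this amounts to lifting its image under $\pi$. Thus, for
$y\in K_*(C^*(\Gamma))$, the push-forward is the sequence in $K_*(B)$
given by
\begin{equation}\label{eq:push}
  \big(\pi_{n\sharp}(y)\big)\equiv\big(\ev_{n*}(\eta)\big)
  \quad\text{for any $\eta\in K_*(P)$ with $q_*\eta=\pi_*y$.}
\end{equation}
Here $\equiv$ means equality for all large $n$. The choice of $\eta$ is
immaterial, since $\ker q_*$ is the image of
$K_*(\sum A_n)=\bigoplus K_*(A_n)$.

\begin{remark}\label{rem:unital}
  If $\pi$ is not unital, lift $\pi(1)$ to a projection $(f_n)\in P$
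  and replace $A_n$ by $f_nA_nf_n$. This makes $\pi$ unital and does
  not affect \eqref{eq:push}. Conversely, $A_n\subset M_{k(n)}(B)$ for
  any large enough $k(n)$. So discrete asymptotic homomorphisms into
  matrix algebras over $B$ and unital $*$-homomorphisms into the
  algebras $Q$ give rise to the same push-forwards.
\end{remark}

\section{The correspondence between bundles and asymptotic
  homomorphisms}

This section contains the statements. The proofs are in
Sections~\ref{sec:to-hom}--\ref{sec:quant}.

\begin{definition}
  Let $v^n$ be cocycles over $A_n$, all on the same finite open cover
  $\cV$. The sequence $(v^n)$ is \emph{asymptotically flat} if $v^n$
  is $\ep_n$-flat with $\ep_n\to0$. In that case
  \[
    g_{ij}=q\big((v^n_{ij}(x))_n\big)\in Q
  \]
  is unitary and independent of $x\in V_i\cap V_j$. We call the
  constant cocycle $g$ the \emph{limit} of $(v^n)$.
\end{definition}

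\begin{theorem}\label{thm:corr}
  Let $(A_n)$ be a sequence of $B$-corners.
  \begin{enumerate}
  \item For each asymptotically flat sequence $(v^n)$ there is a unital
    $*$-homomorphism $\pi\colon C^*(\Gamma)\to Q$ such that
    \begin{equation}\label{eq:index}
      \big(\pi_{n\sharp}(\mu(z))\big)\equiv\big(\pair{[v^n],z}\big)
      \quad\text{for every } z\in K_*(X).
    \end{equation}
  \item For each unital $*$-homomorphism $\pi\colon C^*(\Gamma)\to Q$
    there is an asymptotically flat sequence $(v^n)$ satisfying
    \eqref{eq:index}, on a cover $\cW$ that depends only on $X$.
  \end{enumerate}
\end{theorem}

This is all that the main theorem requires. For the quantitative
version we need some more notation from \cite{CD}.

\begin{notation}
  Fix a rooted maximal tree $T\subset X$, of depth $L$, and trivialize
  $\widetilde X$ over the stars so that $\gamma_{ij}=1$ on the edges of
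  $T$. These relations and \eqref{eq:gamma} form a presentation of
  $\Gamma$ \cite[\S\S3.6--3.7]{Sp}. Let $\cF=\{\gamma_{ij}\}$. An
  \emph{$(\cF,\ep)$-representation} is a map
  $\pi\colon\Gamma\to\GL(A)$ with $\pi(1)=1$ and
  \[
    \dist(\pi(\gamma),\U(A))<\ep,\qquad
    \|\pi(\gamma)\pi(\gamma')-\pi(\gamma\gamma')\|<\ep
    \qquad(\gamma,\gamma'\in\cF).
  \]
  A \emph{coordinate bundle} is a cocycle on the cover by closed dual
  cells $c_i=\{t_i=\max_jt_j\}$. It is \emph{normalized} if
  $v_{ij}(b_{ij})=1$ on the edges of $T$, where $b_{ij}$ is the
  barycenter of $\{i,j\}$. Put
  \[
    d(\pi,\pi')=\max_{\gamma\in\cF}\|\pi(\gamma)-\pi'(\gamma)\|,
    \qquad
    d(v,v')=\max_{i,j}\max_{x\in c_i\cap c_j}\|v_{ij}(x)-v'_{ij}(x)\|.
  \]
\end{notation}

\begin{theorem}\label{thm:quant}
  There are $C\geq1$ and $\ep_0>0$, depending only on $X$ and $T$,
  and for each $A$ there are maps $\alpha$, defined on $\ep_0$-flat
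  coordinate bundles, and $\beta$, defined on
  $(\cF,\ep_0)$-representations, with the following properties. Let
  $0<\ep<\ep_0/C$, let $v,v'$ be $\ep$-flat coordinate bundles and let
  $\pi,\pi'$ be $(\cF,\ep)$-representations.
  \begin{enumerate}
  \item $\alpha(v)$ is an $(\cF,C\ep)$-representation, and
    $\beta(\pi)$ is a normalized coordinate bundle obtained by
    restricting a $C\ep$-flat cocycle on $\cW$.
  \item $d(\beta(\pi),\beta(\pi'))<d(\pi,\pi')+C\ep$ and
    $d(\alpha\beta(\pi),\pi)\leq C\ep$.
  \item If $v,v'$ are normalized, then
    $d(\alpha(v),\alpha(v'))<d(v,v')+C\ep$ and
    $d(\beta\alpha(v),v)\leq C\ep$.
  \item In general, $d(\alpha(v),\alpha(v'))<(2L+1)\,d(v,v')+C\ep$.
  \end{enumerate}
\end{theorem}

\section{From bundles to asymptotic homomorphisms}\label{sec:to-hom}

We begin with the argument of Hanke and Schick, written for cocycles.

\begin{lemma}\label{lem:index}
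  Let $(v^n)$ be asymptotically flat with limit $g$, and let
  $\pi\colon C^*(\Gamma)\to Q$ be a unital $*$-homomorphism with
  $[g]=\pi_*\ell$. Then \eqref{eq:index} holds.
\end{lemma}

\begin{proof}
  Put $v_{ij}(x)=(v^n_{ij}(x))_n\in P$. Each coordinate of $v_{ij}$ is
  continuous and, for any $\ep>0$, all but finitely many coordinates
  vary by less than $\ep$ on $V_i\cap V_j$. Hence $v_{ij}$ is norm
  continuous. It is invertible, with inverse $v_{ji}$. So $v$ is a
  cocycle over $P$ with $q\circ v=g$ and $\ev_n\circ v=v^n$. Let
  $\eta=\pair{[v],z}\in K_*(P)$. By \eqref{eq:natural},
  \[
    q_*\eta=\pair{[g],z}=\pair{\pi_*\ell,z}=\pi_*\mu(z)
    \quad\text{and}\quad
    \ev_{n*}\eta=\pair{[v^n],z}.
  \]
  Now \eqref{eq:index} is an instance of \eqref{eq:push}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corr}(1)]
  The limit $g$ of $(v^n)$ is constant, so it defines a principal
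  bundle for the group $\U(Q)$ with the discrete topology. By covering
  space theory \cite[\S13]{St}, this bundle is isomorphic to
  $\widetilde X\times_\pi\U(Q)$, where $\pi\colon\Gamma\to\U(Q)$ is
  its monodromy. Extend $\pi$ to the full C*-algebra $C^*(\Gamma)$.
  Then $[g]=\pi_*\ell$, and Lemma~\ref{lem:index} applies.
\end{proof}

\section{From asymptotic homomorphisms to bundles}\label{sec:to-bundle}

\begin{notation}
  For each vertex $i$ put
  \[
    s_i=\min(1,2Nt_i),\qquad W_i=\{x\in X: t_i(x)>1/(2N)\}.
  \]
  The largest barycentric coordinate of a point is at least $1/N$, so
  $\cW=\{W_i\}$ is an open cover and $c_i\subset W_i$. Note that
  $s_i=1$ on $W_i$, and that for each $x$ the vertices $i$ with
  $s_i(x)>0$ span a simplex.
\end{notation}

\begin{definition}\label{def:formula}
  Suppose that an element $u_{ij}\in A$ is given for each edge
  $\{i<j\}$, and put $u_{ij}=0$ for the other pairs $i<j$. A
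  \emph{chain from $i$ to $j$} is a set of vertices
  $I=\{i=i_0<i_1<\dots<i_m=j\}$. For such a chain let
  \[
    u_I=u_{i_0i_1}u_{i_1i_2}\cdots u_{i_{m-1}i_m},
    \qquad
    \lambda_I=\prod_{\substack{i<k<j\\ k\in I}}s_k
    \prod_{\substack{i<k<j\\ k\notin I}}(1-s_k).
  \]
  Summing over all chains from $i$ to $j$, we get a continuous function
  \begin{equation}\label{eq:formula}
    v_{ij}=\sum_I\lambda_I\,u_I\colon X\to A\qquad(i<j).
  \end{equation}
\end{definition}

For example, $v_{12}=u_{12}$, $v_{23}=u_{23}$ and
$v_{13}=s_2u_{12}u_{23}+(1-s_2)u_{13}$.

\begin{lemma}\label{lem:formula}\mbox{}
  \begin{enumerate}
  \item For $i<j$ and $x\in W_i\cap W_j$, the element $v_{ij}(x)$ is a
    convex combination of those $u_I$ for which the chain $I$ from $i$
    to $j$ is a simplex.
  \item For $i<j<k$ we have $v_{ik}=v_{ij}v_{jk}$ on $W_j$.
  \item If $v_{ij}$ is invertible on $W_i\cap W_j$ for all $i<j$, then
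    setting $v_{ii}=1$ and $v_{ji}=v_{ij}^{-1}$ gives a cocycle on
    $\cW$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) The weights are nonnegative, with sum
  $\prod_{i<k<j}(s_k+(1-s_k))=1$. If $\lambda_I(x)>0$, then
  $s_k(x)>0$ for every $k\in I$, so $I$ is a simplex.

  (2) On $W_j$ we have $s_j=1$, so the chains from $i$ to $k$ that omit
  $j$ have weight zero. The others are exactly the unions
  $I=I'\cup I''$ of a chain from $i$ to $j$ and a chain from $j$ to
  $k$. For these, $u_I=u_{I'}u_{I''}$ and
  $\lambda_I=\lambda_{I'}s_j\lambda_{I''}=\lambda_{I'}\lambda_{I''}$.
  Sum over $I'$ and $I''$.

  (3) Given $x$, let $m$ be the least index with $x\in W_m$. By (2),
  $v_{ij}(x)=v_{mi}(x)^{-1}v_{mj}(x)$ whenever $x\in W_i\cap W_j$. This
  gives the cocycle identity at $x$ for indices in any order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corr}(2)]
  For each edge $\{i<j\}$ lift $\pi(\gamma_{ij})$ to a unitary
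  $(u^n_{ij})_n\in P$, and define $v^n_{ij}$ by \eqref{eq:formula}. If
  a chain $I$ from $i$ to $j$ is a simplex, then $(u^n_I)_n$ also lifts
  $\pi(\gamma_{ij})$, by \eqref{eq:gamma}. Thus
  $\|u^n_I-u^n_{ij}\|\to0$. There are finitely many chains, so
  Lemma~\ref{lem:formula}(1) gives
  \[
    \sup_{x\in W_i\cap W_j}\|v^n_{ij}(x)-u^n_{ij}\|\to0 .
  \]
  By the Neumann series, $v^n_{ij}$ is invertible on $W_i\cap W_j$ for
  large $n$, and $(v^n_{ij})^{-1}-(u^n_{ij})^*\to0$ uniformly there.
  For these $n$, Lemma~\ref{lem:formula}(3) provides a cocycle $v^n$ on
  $\cW$. For the remaining finitely many $n$ take the trivial cocycle.
  Then $(v^n)$ is asymptotically flat with limit
  $\{\pi(\gamma_{ij})\}$. Since $W_i$ lies in the open star of $i$, the
  class of this limit is $\pi_*\ell$, and Lemma~\ref{lem:index}
  applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:quant}}\label{sec:quant}

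Write $a\approx b$ if $\|a-b\|$ is at most $\ep$ times a constant
depending only on $X$ and $T$. Call $a$ almost unitary if $a\approx u$
for a unitary $u$. For small $\ep$, inverses and products of boundedly
many almost unitaries are almost unitary, and these operations respect
$\approx$.

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
  Given $\pi$, apply Definition~\ref{def:formula} to
  $u_{ij}=\pi(\gamma_{ij})$. By \eqref{eq:gamma}, $u_I\approx u_{ij}$
  for each chain $I$ from $i$ to $j$ that is a simplex. Also
  $\pi(\gamma_{ij})^{-1}\approx\pi(\gamma_{ji})$. So for small $\ep$,
  Lemma~\ref{lem:formula} gives a cocycle on $\cW$ satisfying
  \begin{equation}\label{eq:beta}
    \beta(\pi)_{ij}(x)\approx\pi(\gamma_{ij})\qquad(x\in W_i\cap W_j),
  \end{equation}
  where $\beta(\pi)$ denotes both this cocycle and its restriction to
  the dual cells. At $b_{ij}$ only the chain $\{i<j\}$ has nonzero
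  weight, so $\beta(\pi)$ is normalized.

  The map $\alpha$ is the holonomy map of \cite{CGM,CD}. Given $v$, put
  $g_{ij}=v_{ij}(b_{ij})$. Evaluating the cocycle identity at the
  barycenter of a simplex $\{i,j,k\}$ shows that
  $g_{ij}g_{jk}\approx g_{ik}$. Let $a_i$ be the product of the
  $g_{kl}$ along the path in $T$ from the root to $i$. Define a
  homomorphism $\rho$ on the free group with generators $e_{ij}$, one
  for each generator $\gamma_{ij}$ of the presentation, by
  $\rho(e_{ij})=a_ig_{ij}a_j^{-1}$. Then $\rho(r)\approx1$ for each
  relator $r$. Fix, independently of $v$ and $A$, a word
  $\sigma(\gamma)$ for each $\gamma\in\Gamma$, with $\sigma(1)$ empty.
  Put $\alpha(v)=\rho\circ\sigma$.

  Two fixed words $w,w'$ with the same image in $\Gamma$ differ by a
  fixed product of conjugates of relators and their inverses, so
  $\rho(w)\approx\rho(w')$. Apply this to the finitely many pairs
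  $(\sigma(\gamma)\sigma(\gamma'),\sigma(\gamma\gamma'))$ with
  $\gamma,\gamma'\in\cF$, and to the pairs
  $(\sigma(\gamma_{ij}),e_{ij})$. We find that $\alpha(v)$ is
  multiplicative on $\cF$ up to $\approx$, and that
  \begin{equation}\label{eq:alpha}
    \alpha(v)(\gamma_{ij})\approx a_ig_{ij}a_j^{-1}.
  \end{equation}
  Together with \eqref{eq:beta}, this proves (1).

  If $v$ is normalized, then every $a_i$ is $1$, so
  $\alpha(v)(\gamma_{ij})\approx v_{ij}(x)$ for $x\in c_i\cap c_j$.
  This relation and \eqref{eq:beta} give (2) and (3) by the triangle
  inequality. In general the right side of \eqref{eq:alpha} is a
  product of at most $2L+1$ elements $g_{kl}$, so it changes by at most
  $(2L+1)(1+\ep)^{2L}d(v,v')$ when $v$ is replaced by $v'$. Since
  $d(v,v')\leq4$, (4) follows.
\end{proof}

\begin{remark}\label{rem:correction}
  In \cite[Theorem~3.1(3)]{CD} the inequality (4) is stated without the
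  factor $2L+1$. The factor cannot be dropped for bundles that are not
  normalized. Let $X$ be the boundary of a triangle, $A=\C$, $v=1$ and
  $v'_{12}=v'_{23}=v'_{31}=\zeta$, where $\zeta\neq1$ is a unit complex
  number close to $1$. Both bundles are $\ep$-flat for every $\ep$,
  yet $d(\alpha(v),\alpha(v'))=|\zeta^3-1|>|\zeta-1|=d(v,v')$.
\end{remark}

\section{Almost flat classes and K-theoretically MF algebras}

Homomorphisms between graded groups are understood to preserve degree.
The universal coefficient theorem \cite[Lemma~3.4]{KS} states that the
map $\xi\mapsto\pair{\xi,\cdot\,}$ fits into an exact sequence
\begin{equation}\label{eq:uct}
  0\to H\to K^0(X;B)\to\Hom(K_*(X),K_*(B))\to0,
\end{equation}
where $H=\Ext(K_*(X),K_{*+1}(B))$. The group $K_*(X)$ is finitely
generated. Hence $H$ is finite whenever $K_*(B)$ is finitely generated.

\begin{theorem}\label{thm:coeff}
  Let $X$ be a finite connected simplicial complex with fundamental
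  group $\Gamma$, for instance a finite model of $B\Gamma$, and let $B$
  be a unital C*-algebra. Of the following conditions, the first
  implies the second.
  \begin{enumerate}
  \item Each $\xi\in K^0(X;B)$ differs from an almost flat class by an
    element of $H$.
  \item Each homomorphism $h\colon K_*(C^*(\Gamma))\to K_*(B)$ is
    implemented on the image of $\mu$ by a pair of discrete asymptotic
    homomorphisms $\{\pi^\pm_n\colon C^*(\Gamma)\to M_{k(n)}(B)\}$:
    \[
      \big(\pi^+_{n\sharp}(\mu(z))-\pi^-_{n\sharp}(\mu(z))\big)
      \equiv\big(h(\mu(z))\big)\quad\text{for every }z\in K_*(X).
    \]
  \end{enumerate}
  The converse holds if $K_*(B)$ is finitely generated and every
  homomorphism $K_*(X)\to K_*(B)$ factors through $\mu$. The
  factorization condition is automatic when $\mu$ is split injective.
\end{theorem}

\begin{proof}
  (1) $\Rightarrow$ (2). By \eqref{eq:uct} there is a class $\xi$ with
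  $\pair{\xi,\cdot\,}=h\circ\mu$, and by (1) we may take it to be
  almost flat. So there are asymptotically flat sequences $(v^{n,\pm})$
  with $\xi=[v^{n,+}]-[v^{n,-}]$ for all $n$.
  Theorem~\ref{thm:corr}(1) gives $\pi^\pm$ such that
  \[
    \big(\pi^+_{n\sharp}(\mu(z))-\pi^-_{n\sharp}(\mu(z))\big)
    \equiv\big(\pair{\xi,z}\big)=\big(h(\mu(z))\big).
  \]
  By Remark~\ref{rem:unital} we may regard both $\pi_n^\pm$ as maps
  into the same algebra $M_{k(n)}(B)$.

  (2) $\Rightarrow$ (1). Given $\xi$, choose $h$ with
  $h\circ\mu=\pair{\xi,\cdot\,}$, and let $\pi^\pm$ be as in (2).
  Remark~\ref{rem:unital} and Theorem~\ref{thm:corr}(2) give
  asymptotically flat sequences $(v^{n,\pm})$ on $\cW$ such that the
  classes $\xi_n=[v^{n,+}]-[v^{n,-}]$ satisfy
  \[
    \big(\pair{\xi_n,z}\big)\equiv\big(h(\mu(z))\big)
    =\big(\pair{\xi,z}\big)\quad\text{for every }z\in K_*(X).
  \]
  Letting $z$ run through a finite generating set, we see that
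  $\xi-\xi_n\in H$ for all large $n$. Since $H$ is finite, some
  $\tau\in H$ satisfies $\xi-\tau=\xi_n$ for infinitely many $n$. Thus
  $\xi-\tau$ is almost flat.
\end{proof}

\begin{proof}[Proof of the theorem in the introduction]
  Take $X=B\Gamma$ and $B=\C$. As $K_1(\C)=0$, the homomorphisms in
  Theorem~\ref{thm:coeff} are just homomorphisms from the $K_0$-groups
  to $\Z$. Since $\mu$ is bijective on $K_0$, the factorization
  condition holds, and condition (2) says that $C^*(\Gamma)$ is
  K-theoretically MF. In \eqref{eq:uct} the group $H$ is finite and
  $\Hom(K_0(B\Gamma),\Z)$ is torsion free, so $H$ is the torsion
  subgroup of $K^0(B\Gamma)$. Condition (1) therefore says that every
  class is almost flat modulo torsion.
\end{proof}

\end{document}
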